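# EXCEPTIONAL TIMES FOR DENSITIES OF ONE-DIMENSIONAL DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

By a theorem of Krylov, a uniformly elliptic Itô process has a density at almost every time. Examples of Fabes and Kenig and of Safonov show that the density can be missing at one given time. We determine which sets of times can be exceptional.

The times without a density can form any $G_{\delta\sigma}$ set of Lebesgue measure zero, and no other set. More precisely, we characterize the functions of time which occur as the mass of the singular part of the law. Each of them is produced by a driftless one-dimensional diffusion whose coefficient is as close to 1 as we please. We also show that a uniformly continuous coefficient can make the law singular at all times of an arbitrary null set.

Finally, in $\mathbb R^d$, the times at which the law has dimension at most $\alpha$ form a set of Hausdorff dimension at most $1/2+\alpha/(2d)$, and this bound is sharp.

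**1. Introduction.** Let $X$ be an $\mathbb R^d$-valued Itô process,

$$X_t=X_0+\int_0^t\sigma_s\,dW_s+\int_0^t b_s\,ds,\tag{1}$$

and write $\mu_t$ for the law of $X_t$. We call $X$ *elliptic* if $\sigma$ and $b$ are progressively measurable and satisfy $K^{-1}I\le\sigma\sigma^{T}\le KI$ and $|b|\le K$ for some constant $K$. For such a process, Krylov's estimate ([8], Chapter 2) states that for every $T$ there is a constant $c$ with

$$\mathbb E\int_0^T f(t,X_t)\,dt\le c\,\|f\|_{L^{d+1}([0,T]\times\mathbb R^d)}\tag{2}$$

for all Borel $f\ge0$. Hence $\mu_t$ has a density for almost every $t$. Our aim is to describe the remaining times.

Under Hölder conditions on the coefficients there are no exceptional times; see [5] and [13]. Without such conditions they can occur, even for the equation

$$dX_t=\sqrt{a(t,X_t)}\,dW_t,\qquad X_0=0,\tag{3}$$

on the real line. Fabes and Kenig [3] and Safonov [14] constructed uniformly elliptic examples whose law is singular at a given time, and in [3] the coefficient is continuous. Kaufman and Wu [7] showed that the corresponding parabolic measure can be carried by a set of arbitrarily small positive dimension. In the other direction, Martini [11] proved that a one-dimensional stochastic integral with a uniformly elliptic integrand has no atoms at any positive time.

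These examples concern one time, whereas (2) allows any null set of times. To our knowledge, the question of what happens between these extremes has remained open. We show that the only restriction besides (2) is a topological one.

In (3), the coefficient $a$ will always be Borel, bounded and bounded away from zero. The equation then has a weak solution, which is unique in law ([16], Exercise 7.3.3). We write $|A|$ for Lebesgue measure and $\dim A$ for Hausdorff dimension, and we fix $0<\varepsilon\le1/2$.

DEFINITION 1.1. The *singular mass* of $X$ is the function $m_X:(0,\infty)\to[0,1]$ whose value at $t$ is the total mass of the Lebesgue singular part of $\mu_t$.

Thus $X_t$ has a density when $m_X(t)=0$, and its law is singular when $m_X(t)=1$. Our first result identifies all possible functions $m_X$.

THEOREM 1.2. *For $d\ge1$ and $m:(0,\infty)\to[0,1]$, the following are equivalent.*

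(i) *$m=m_X$ for some elliptic Itô process $X$ in $\mathbb R^d$.*

(ii) *$m=0$ almost everywhere, and $\{m\ge c\}$ is a $G_\delta$ set for every $c>0$.*

(iii) *$m=m_X$ for the solution $X$ of (3), for some coefficient with $|a-1|\le\varepsilon$.*

The implication from (i) to (ii) is proved in Section 2, and that from (ii) to (iii) in Section 3. To pass from (iii) to (i), append $d-1$ independent Brownian coordinates. The description of the exceptional sets follows.

COROLLARY 1.3. *A subset of $(0,\infty)$ is the set of times at which some elliptic Itô process has no density if and only if it is a null $G_{\delta\sigma}$ set. It is the set of times at which some elliptic Itô process has a singular law if and only if it is a null $G_\delta$ set.*

PROOF. Necessity holds because $\{m_X>0\}=\bigcup_j\{m_X\ge1/j\}$ and $\{m_X=1\}=\{m_X\ge1\}$. If $N$ is the increasing union of null $G_\delta$ sets $N_1,N_2,\dots$, apply Theorem 1.2 to $m=\sup_j j^{-1}1_{N_j}$. If $N$ is itself a null $G_\delta$ set, take $m=1_N$. $\square$

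The coefficients constructed for Theorem 1.2 need not be continuous. However, continuity does not make the exceptional set any smaller.

THEOREM 1.4. *Let $N\subseteq(0,\infty)$ have Lebesgue measure zero. There is a uniformly continuous function $a$, with $|a-1|\le\varepsilon$, for which the solution of (3) has a singular law at every $t\in N$.*

This is proved in Section 4 by an explicit construction. For example, $N$ can be a dense $G_\delta$ set which has dimension 1 in every interval. The law is then singular at a generic time in the sense of Baire. At each such time $T$ there is a Borel function $f$, vanishing almost everywhere, with $\mathbb E f(X_T)=1$. In particular, the backward equation has no pointwise estimate in terms of an $L^p$ norm, $p<\infty$, of its data at time $T$.

The situation changes if the law is required to be singular in a quantitative sense. For a measure $\mu$, set

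$$\dim\mu=\inf\{\dim A: A\text{ is Borel and }\mu(A)>0\}.$$

THEOREM 1.5. *Let $0<\alpha<d$. Every elliptic Itô process in $\mathbb R^d$ satisfies*

$$\dim\{t>0:\dim\mu_t\le\alpha\}\le\frac12+\frac{\alpha}{2d}.\tag{4}$$

*Conversely, let $\beta<1/2+\alpha/(2d)$. There are an elliptic Itô process $X$ in $\mathbb R^d$, a compact set $E\subset(0,1]$ with $\dim E>\beta$, and a Borel set $A$ with $\dim A\le\alpha$, such that $\mathbb P(X_t\in A)=1$ for every $t\in E$. The coordinates of $X$ can be taken to be independent solutions of (3), with a coefficient taking two values.*

The bound (4) is derived from (2) in Section 2, and its sharpness is proved in Section 5. We do not determine the best bound for a fixed value of $K$. Nor do we know whether a continuous coefficient can always be used in Theorem 1.2(iii).

We close the introduction with the origins of the techniques. In Section 3 the marginals are encoded by the function $\mathbb E(X_t-x)_+$, whose time derivative is half the expected occupation measure of the martingale $X$; see Dupire [2] and Lowther ([10], Lemma 3.3). We perturb this function alternately in space and in time, in the manner of the laminates used in convex integration [1]. The use of nested open sets to prescribe an exceptional null set goes back to Zahorski [17].

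In Section 4, the lacunary oscillations are those of a Riesz product, a device used for elliptic equations by Modica and Mortola [12]. Freezing the coefficient to estimate a characteristic function is as in Fournier and Printems [5]. The grouping of a cover of a null set into finite blocks is due to Kahane and Katznelson [6].

**2. Restrictions on the exceptional times.** Here we prove the necessary conditions in Theorems 1.2 and 1.5. The topological condition has a standard reformulation, which will also be needed in Section 3.

LEMMA 2.1. *For $m:(0,\infty)\to[0,1]$, all the sets $\{m\ge c\}$ are $G_\delta$ if and only if $m$ is the pointwise limit of a decreasing sequence of lower semicontinuous functions $m_n:(0,\infty)\to[0,1]$.*

PROOF. If $m_n\downarrow m$, then $\{m\ge c\}=\bigcap_n\{m_n>c-1/n\}$.

Conversely, for rational $c\in(0,1]$, write $\{m\ge c\}=\bigcap_iU_{c,i}$ with $U_{c,i}$ open. The function equal to 1 on $U_{c,i}$ and to $c$ elsewhere is lower semicontinuous and dominates $m$. The infimum of these countably many functions is $m$. Enumerate them and let $m_n$ be the minimum of the first $n$. $\square$

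LEMMA 2.2. *The singular mass of an elliptic Itô process satisfies condition* (ii) *of Theorem 1.2.*

PROOF. It vanishes almost everywhere by (2). Set

$$m_n(t)=\sup\{\mu_t(U):U\text{ is open and }|U|<1/n\}.$$

The singular part of $\mu_t$ is carried by open sets of arbitrarily small Lebesgue measure. The mass which the absolutely continuous part gives to such sets tends to zero with their measure. Hence $m_n\downarrow m_X$.

Since $t\mapsto\mu_t$ is weakly continuous, $\mu_t(U)$ is lower semicontinuous in $t$ for every open $U$. So is $m_n$, and Lemma 2.1 applies. $\square$

For the dimension bound, we use the fact that a concentration of mass on scale $r$ persists for a time of order $r^2$.

LEMMA 2.3. *Every elliptic Itô process satisfies* (4).

PROOF. Fix $T>0$ and $\gamma\in(\alpha,d)$. The constants $c_i$ below do not depend on $t$ or $j$. By (2) and duality, the measure $\mu_s(dx)\,ds$ has a density $p$ which lies in $L^{1+1/d}([0,T+2]\times\mathbb R^d)$.

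Suppose that $t\le T$ and $\dim\mu_t\le\alpha$. Choose a Borel set $A$ with $\mu_t(A)>0$ and $\dim A<\gamma$. For any $j_0$, we can cover $A$ by dyadic cubes of side at most $2^{-j_0}$, with the $\gamma$th powers of the sides summing to at most 1. Let $A_j$ be the union of the cubes of side $2^{-j}$ in this cover. There are at most $2^{j\gamma}$ of them. If $\sum_{j\ge j_0}j^{-2}<\mu_t(A)$, then $\mu_t(A_j)\ge j^{-2}$ for some $j\ge j_0$.

Take such a $j$, and let $t\le s\le t+2\cdot4^{-j}$. By Chebyshev's inequality, $|X_s-X_t|\le c_12^{-j}$ with conditional probability at least $1/2$ given $\mathcal F_t$. So the $c_12^{-j}$-neighborhood of $A_j$ has $\mu_s$-measure at least $j^{-2}/2$. Its volume is at most $c_22^{j(\gamma-d)}$, and Hölder's inequality gives

$$\int p(s,x)^{1+1/d}\,dx\ge c_3\,j^{-4}2^{j(1-\gamma/d)}$$

for almost every such $s$.

Divide the time axis into consecutive intervals of length $4^{-j}$. The interval $I$ following the one which contains $t$ satisfies

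$$\int_I\int p^{1+1/d}\,dx\,ds\ge c_3\,j^{-4}2^{-j(1+\gamma/d)}.$$

At most $c_4j^42^{j(1+\gamma/d)}$ of the intervals in $[0,T+2]$ have this property, and $t$ lies in the predecessor of one of them for infinitely many $j$. Also,

$$\sum_jj^42^{j(1+\gamma/d)}4^{-j\beta}<\infty\qquad\text{whenever }\beta>\tfrac12(1+\gamma/d).$$

The set of such times $t$ therefore has dimension at most $(1+\gamma/d)/2$. Let $\gamma\downarrow\alpha$ and $T\uparrow\infty$. $\square$

**3. Diffusions with prescribed singular mass.** We now prove that (ii) implies (iii) in Theorem 1.2. The marginals are constructed first, and the coefficient is recovered from them afterwards. This allows us to alter the marginals inside an open region of space-time without affecting them anywhere else.

Put $\Pi=(0,\infty)\times\mathbb R$. To a family $(\mu_t)_{t\ge0}$ of centered probability measures on $\mathbb R$, with $\mu_0=\delta_0$, we associate

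$$C(t,x)=\int(y-x)_+\,\mu_t(dy).$$

We write

$$F=1+\partial_xC,\qquad p=\partial_x^2C,\qquad q=2\partial_tC,$$

and any index or accent on $C$ is inherited by $F$, $p$, $q$ and $\mu$. Thus $F(t,\cdot)$ is the distribution function of $\mu_t$.

Call $C$ *admissible* if it is continuous and

$$(1-\varepsilon)p\le q\le(1+\varepsilon)p\tag{5}$$

in the sense of distributions on $\Pi$. Call it *regular* if, in addition, $F$ is continuous on $\Pi$ and every $\mu_t$ with $t>0$ has a strictly positive density. Brownian motion gives a regular function, which is smooth on $\Pi$ and has $q=p$.

LEMMA 3.1. *A uniform limit of admissible functions is admissible. The measures $\mu_t$ of an admissible function are the marginals of the solution of* (3), *for some $a$ with $|a-1|\le\varepsilon$.*

PROOF. A function $g$ on $\mathbb R$ has the form $\int(y-x)_+\,\mu(dy)$, with $\mu$ a centered probability measure, exactly when it is convex and $g(x)-(-x)_+\to0$ as $|x|\to\infty$. These properties and (5) are preserved by uniform limits.

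If $C$ is admissible, then $p$ is the measure $\mu_t(dx)\,dt$. By (5) and the Radon–Nikodym theorem, $q=ap$ for a Borel function $a$ with $|a-1|\le\varepsilon$. Differentiating twice in $x$ gives

$$\partial_t\mu_t=\tfrac12\partial_x^2(a\mu_t).$$

Continuity of $C$ implies weak continuity of $t\mapsto\mu_t$.

The superposition principle ([4], Theorem 2.6) states that a weakly continuous family of probability measures solving a Fokker–Planck equation with bounded Borel coefficients on $[0,T]$ is the family of marginals of a solution to the corresponding martingale problem. Uniqueness in law for (3) completes the proof. $\square$

Our perturbations will be locally finite sums of compactly supported functions. Write $\|D\|=\sup|D|+\sup|\partial_xD|$.

LEMMA 3.2. *Let $C$ be regular, and smooth with $p>0$ on an open set $O\subseteq\Pi$. Let $D_j(t,x)=H_j(t)g_j(t,x)$, where $H_j$ is Lipschitz, $g_j\in C_c^\infty(O)$, the supports of the $g_j$ are locally finite in $O$, and $\sum_j\|D_j\|<\infty$. Suppose that, for some $c>0$, every partial sum $C^J=C+\sum_{j\le J}D_j$ satisfies*

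$$c\le p^J/p\le c^{-1}\ \text{ on }O,\qquad |q^J/p^J-1|\le\varepsilon\ \text{ almost everywhere on }O.$$

*Then $C'=C+\sum_jD_j$ is regular. Moreover, $C'=C$ and $F'=F$ outside $O$.*

PROOF. Each $C^J$ is convex in $x$ and agrees with $C$ off a compact subset of $O$. It satisfies (5) both on $O$ and off that compact set, so it is admissible. By Lemma 3.1, $C'$ is admissible.

The functions $F^J$ converge uniformly to $F'$. Hence $F'$ is continuous and equals $F$ outside $O$. For fixed $t>0$, the densities of $\mu_t^J$ are eventually constant at each point, and lie between $c$ and $c^{-1}$ times the density of $\mu_t$. Dominated convergence shows that $\mu'_t$ has a strictly positive density. $\square$

A *tolerance* on $O$ is a function $\theta:O\to(0,1]$ which is bounded away from zero on compact sets. We say that $C'$ is *$\theta$-close* to $C$ if $C'=C$ and $F'=F$ outside $O$, and $|C'-C|+|F'-F|\le\theta$ on $O$.

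We use the Whitney decomposition of $O$ ([15], Chapter VI). It provides compact squares $Q_j$ covering $O$, and smooth functions $0\le\chi_j\le1$, equal to 1 near $Q_j$, with compact supports $S_j\subset O$. The $S_j$ are locally finite in $O$. No point lies in more than $L$ of them, where $L$ is an absolute constant. Fix $\kappa\in(0,1/4)$, depending only on $\varepsilon$, such that

$$(1+\varepsilon/2)(1-2\kappa)^{-L}\le1+3\varepsilon/4,\qquad(1-\varepsilon/2)(1-2\kappa)^{L}\ge1-3\varepsilon/4.\tag{6}$$

The first perturbation makes the density oscillate near every point of $O$, while hardly changing $q$.

LEMMA 3.3. *Let $C$ be regular, and smooth on $O$ with $p>0$ and $|q/p-1|\le\varepsilon/2$ there. Given $n\ge1$ and a tolerance $\theta$ on $O$, there are a regular $\tilde C$ and a tolerance $\tilde\theta$ on $O$ with the following properties.*

(a) *$\tilde C$ is $\theta$-close to $C$. It is smooth on $O$, with $\tilde p>0$ and $|\tilde q/\tilde p-1|\le3\varepsilon/4$ there.*

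(b) *Suppose that $C^*$ is admissible, $F^*$ is continuous, and $|F^*-\tilde F|\le\tilde\theta$ on $O$. Then for every $(t,x)\in O$ there is $\lambda\ge n$ with*

$$\int_x^{x+2\pi/\lambda}(\cos\lambda y-\kappa/4)\,\mu^*_t(dy)>0.\tag{7}$$

PROOF. Starting from $C^0=C$, define

$$C^j=C^{j-1}+D_j,\qquad D_j=-\kappa\lambda_j^{-2}\chi_j\,p^{j-1}\cos\lambda_jx,$$

where the frequencies $\lambda_j\ge n$ are chosen successively. Nothing changes outside $S_j$. As $\lambda_j\to\infty$ we have $\|D_j\|\to0$ and, uniformly on $S_j$,

$$p^j=p^{j-1}(1+\kappa\chi_j\cos\lambda_jx)+O(\lambda_j^{-1}),\qquad q^j=q^{j-1}+O(\lambda_j^{-2}).$$

So, for large $\lambda_j$, this step multiplies each of $p$ and $q/p$ by a factor between $1-2\kappa$ and $(1-2\kappa)^{-1}$.

If $(t,x)\in Q_j$ and $\lambda_j$ is large, then $\chi_j=1$ on $\{t\}\times[x,x+2\pi/\lambda_j]$. Hence, uniformly on $Q_j$,

$$\int_x^{x+2\pi/\lambda_j}(\cos\lambda_jy-\kappa/4)\,p^j(t,y)\,dy=\frac{\pi\kappa}{2\lambda_j}\,p^{j-1}(t,x)+O(\lambda_j^{-2}).\tag{8}$$

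We choose $\lambda_j$ so large that all of the above holds, that (8) is bounded below on $Q_j$ by some $c_j\in(0,1)$, and that

$$\|D_j\|\le2^{-j}\min\Big(\inf_{S_j}\theta,\ c_1/20,\dots,c_{j-1}/20\Big).$$

Each point is affected by at most $L$ steps. By (6) and Lemma 3.2, $\tilde C=C+\sum_jD_j$ is regular and satisfies (a).

Set $\tilde\theta(z)=\min\{c_j/20:z\in S_j\}$, which is a tolerance by local finiteness. Under the hypotheses of (b), we have $|F^*-F^j|\le c_j/10$ on $S_j$. Integration by parts shows that replacing $F^j$ by $F^*$ changes the left side of (8) by at most $8$ times this bound. Thus (7) holds on $Q_j$ with $\lambda=\lambda_j$. $\square$

This perturbation moves $q/p$ away from 1, so it cannot simply be repeated. The second perturbation brings $q/p$ back near a given null set of times, while hardly changing $p$.

LEMMA 3.4. *Let $C$ be regular, and smooth on $O$ with $p>0$ and $|q/p-1|\le3\varepsilon/4$ there. Let $N\subseteq(0,\infty)$ be null, and let $\theta$ be a tolerance on $O$. There are a regular $C'$, which is $\theta$-close to $C$, and an open set $O'$ with*

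$$O\cap(N\times\mathbb R)\subseteq O'\subseteq O,$$

*such that $C'$ is smooth on $O'$, with $p'>0$ and $|q'/p'-1|\le\varepsilon/2$ there.*

PROOF. Put $\psi_j=\chi_j/\sum_i\chi_i$ and $g_j=\psi_j(p-q)$. For open sets $U_j\supseteq N$, define

$$H_j(t)=|U_j\cap(0,t)|,\qquad D_j=\tfrac12H_jg_j.$$

Then $\partial_x^2D_j=\frac12H_j\partial_x^2g_j$, and $2\partial_tD_j=1_{U_j}(t)g_j+H_j\partial_tg_j$ almost everywhere. As $N$ is null, we can make $|U_j|$ so small that

$$\|D_j\|\le2^{-j}\inf_{S_j}\theta,\qquad|H_j\partial_x^2g_j|+|H_j\partial_tg_j|\le2^{-j}\varepsilon p/8\quad\text{on }O.$$

Every partial sum, and also the full sum $C'=C+\sum_jD_j$, now has derivatives of the form

$$p'=p(1+e_1),\qquad q'=q+w(p-q)+e_2p$$

on $O$. Here $|e_1|+|e_2|\le\varepsilon/8$, and $w\in[0,1]$ is the corresponding sum of the functions $1_{U_j}(t)\psi_j$. Consequently,

$$|q'/p'-1|\le\frac{(1-w)\,3\varepsilon/4+\varepsilon/8}{1-\varepsilon/8}\le\varepsilon.\tag{9}$$

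Lemma 3.2 shows that $C'$ is regular, and it is $\theta$-close to $C$.

Obtain $O'$ from $O$ by removing the sets $\{(t,x)\in S_j:t\notin U_j\}$. They are compact and locally finite in $O$, so $O'$ is open. It contains $O\cap(N\times\mathbb R)$. Near a point of $O'$, for each $j$, either $D_j$ vanishes or $H_j$ is affine. So $C'$ is smooth on $O'$. We also have $w=1$ there, and the middle expression in (9) is then at most $\varepsilon/2$. $\square$

We apply these two lemmas alternately, on regions which shrink down to the quantiles below $m(t)$.

PROOF OF THEOREM 1.2. It remains to deduce (iii) from (ii). Let $m_n\downarrow m$ be as in Lemma 2.1, and let $N$ be the null set $\{m>0\}$. We construct regular functions $C_n$ and decreasing open sets $O_n$ such that $C_n$ satisfies the hypotheses of Lemma 3.3 on $O_n$, and

$$V_n\cap(N\times\mathbb R)\subseteq O_n\subseteq V_n,\qquad\text{where }V_n=\{(t,x)\in\Pi:F_n(t,x)<m_n(t)\}.\tag{10}$$

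The set $V_n$ is open because $F_n$ is continuous and $m_n$ is lower semicontinuous.

Let $C_1$ correspond to Brownian motion, and let $O_1=V_1$. Given $C_n$ and $O_n$, apply Lemma 3.3 with this value of $n$ and with tolerance

$$2^{-n-2}\min(1,\tilde\theta_1,\dots,\tilde\theta_{n-1}).$$

This gives $\tilde C_n$ and $\tilde\theta_n$. Next apply Lemma 3.4 to $\tilde C_n$ on $O_n$, with tolerance $2^{-n-2}\min(\tilde\theta_1,\dots,\tilde\theta_n)$. This gives $C_{n+1}$ and $O_n'$. Set $O_{n+1}=O_n'\cap V_{n+1}$. If $O_n$ is empty, we leave the function unchanged.

Outside $V_n$ we have $F_{n+1}=F_n\ge m_n\ge m_{n+1}$. Hence $V_{n+1}\subseteq V_n$, and (10) follows for $n+1$.

The functions $C_n$ and $F_n$ converge uniformly. The limit $C$ is admissible, its distribution function $F$ is continuous, and

$$F=F_n\ \text{ outside }V_n,\qquad|F-\tilde F_n|\le\tilde\theta_n\ \text{ on }O_n.\tag{11}$$

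By Lemma 3.1, it is enough to show that the singular part of $\mu_t$ has mass $m(t)$.

Fix $t>0$. The section of $V_n$ at time $t$ is an interval $(-\infty,\gamma_n)$, where $\gamma_n\in[-\infty,\infty]$ decreases to some $\gamma$. By (11), $\mu_t((-\infty,\gamma_n))=m_n(t)$. On $(\gamma_n,\infty)$, the measure $\mu_t$ agrees with the absolutely continuous measure associated with $C_n$. As $\mu_t$ has no atoms, it is absolutely continuous on $[\gamma,\infty)$ and gives mass $m(t)$ to $(-\infty,\gamma)$. This finishes the proof when $m(t)=0$.

Otherwise $t\in N$. By (10), every $x<\gamma$ then satisfies $(t,x)\in O_n$ for all $n$. Lemma 3.3(b) and (11) show that $\mu_t$ satisfies (7) for arbitrarily large $\lambda$. If $F(t,\cdot)$ has a finite derivative $f$ at $x$, integration by parts gives

$$\int_x^{x+2\pi/\lambda}(\cos\lambda y-\kappa/4)\,\mu_t(dy)=-\frac{\pi\kappa f}{2\lambda}+o(\lambda^{-1}).$$

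This forces $f=0$. So the derivative of $F(t,\cdot)$ vanishes almost everywhere on $(-\infty,\gamma)$, and $\mu_t$ is singular there. $\square$

**4. Diffusions with continuous coefficients.** We prove Theorem 1.4 by writing down the coefficient. It is a sum of oscillations in $x$, each acting on a short time interval. An oscillation of frequency $\lambda$ biases $\cos\lambda X_t$ for a further time of order $\lambda^{-2}$. We arrange that every $t\in N$ receives many such biases, although few oscillations act at any one moment.

A *4-adic interval* is one of the form $[i4^{-k},(i+1)4^{-k})$ with $i,k\in\mathbb Z$. For such an interval $I$, put

$$\lambda_I=|I|^{-1/2},\qquad I^-=I-|I|.$$

So $\lambda_I$ is a power of 2, and $I^-$ is the left neighbor of $I$.

We need the following fact, proved as Lemma A.1 in the Appendix. Let $A$ be a nonempty finite union of 4-adic intervals, and let $M\ge1$ be an integer. There are a finite family $\mathcal G$ of 4-adic intervals, of lengths at most $16^M|A|$, and continuous functions $h_I\ge0$ for $I\in\mathcal G$, such that every point of $A$ lies in $M$ members of $\mathcal G$ and

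$$h_I=0\ \text{ outside }I^-,\qquad\int h_I\ge|I|/4,\qquad\sum_{I\in\mathcal G}h_I\le1.\tag{12}$$

For $n\ge1$, set

$$\eta_n=\varepsilon2^{-n},\qquad R_n=32\log(1/\eta_n),\qquad\nu_n=\lceil\eta_n^{-3}\rceil.$$

Choose integers $r_n$ with $2^{r_n}\ge\sqrt{2R_n}\,\eta_n^{-2}$, and put $M_n=r_n\nu_n$.

As $N$ is null, there is an infinite sequence of 4-adic intervals $J_i$, with $\sum_i|J_i|<\infty$, such that each point of $N$ lies in infinitely many of them. We choose indices $i_1<i_2<\cdots$, put

$$A_n=\bigcup_{i_n\le i<i_{n+1}}J_i,$$

and let $\mathcal G_n$ and $h_{n,I}$ be given by Lemma A.1 for $A_n$ and $M_n$. Let $\Lambda_n$ be the maximum of 1 and the frequencies $\lambda_I$ for $I\in\mathcal G_1\cup\dots\cup\mathcal G_n$, with $\Lambda_{-1}=\Lambda_0=1$.

The number $\Lambda_{n-2}$ is determined by $i_1,\dots,i_{n-1}$. We can therefore choose $i_n$ so large that

$$16^{M_n}\sum_{i\ge i_n}|J_i|\le(2^{r_n}\Lambda_{n-2})^{-2}.$$

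This ensures that

$$\lambda_I\ge2^{r_n}\Lambda_{n-2}\qquad\text{for all }I\in\mathcal G_n.\tag{13}$$

Each point of $N$ belongs to infinitely many $A_n$. Define

$$a(t,x)=1+\sum_{n\ge1}\eta_n\sum_{I\in\mathcal G_n}h_{n,I}(t)\cos\lambda_Ix.\tag{14}$$

By (12), the series converges uniformly and $|a-1|\le\varepsilon$. Its terms are uniformly continuous, and hence so is $a$. Let $X$ solve (3) with this coefficient.

LEMMA 4.1. *Let $n$ satisfy $\eta_n\le10^{-5}$. Suppose that $t\in I\in\mathcal G_n$ and that $s=t-R_n\lambda_I^{-2}\ge0$. Then*

$$\mathbb E[\cos\lambda_IX_t\mid\mathcal F_s]\le-\eta_n/100.$$

PROOF. Write $\eta,R,\lambda$ for $\eta_n,R_n,\lambda_I$, and $\mathbb E_s$ for expectation under a regular conditional law given $\mathcal F_s$. Split $a=a^{\rm lo}+a^{\rm hi}$, where $a^{\rm lo}$ consists of the constant and the terms of (14) with index at most $n-2$. The sum of the amplitudes in $a^{\rm hi}$ is at most $4\eta$ at every time. The function $a^{\rm lo}$ is Lipschitz in $x$ with constant $\Lambda_{n-2}$.

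Set $\bar a(u)=a^{\rm lo}(u,X_s)\in[1/2,3/2]$. For $s\le u\le t$, (13) gives

$$\mathbb E_s|a^{\rm lo}(u,X_u)-\bar a(u)|\le\Lambda_{n-2}\sqrt{2R}/\lambda\le\eta^2.\tag{15}$$

By Itô's formula, $\varphi_u(\xi)=\mathbb E_se^{i\xi X_u}$ satisfies

$$\partial_u\varphi_u(\xi)=-\tfrac12\xi^2\big(\bar a(u)\varphi_u(\xi)+e_u(\xi)\big),\qquad|e_u(\xi)|\le4\eta+\eta^2\le5\eta.$$

Variation of constants gives $|\varphi_u(\xi)|\le e^{-\xi^2(u-s)/4}+10\eta$. Put $s'=t-R\lambda^{-2}/2$. As $e^{-R/32}=\eta$, we obtain

$$|\varphi_u(\xi)|\le11\eta\qquad\text{for }|\xi|\ge\lambda/2\text{ and }s'\le u\le t.\tag{16}$$

Now expand $a^{\rm hi}(u,x)\cos\lambda x$ into cosines of frequencies $\lambda_J\pm\lambda$. All the $\lambda_J$ are powers of 2, so each of these frequencies is either zero or at least $\lambda/2$ in absolute value. The terms of frequency zero are nonnegative, and one of them is $\eta h_{n,I}(u)/2$. By (16),

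$$\mathbb E_s[a^{\rm hi}(u,X_u)\cos\lambda X_u]\ge\tfrac12\eta h_{n,I}(u)-44\eta^2\qquad\text{for }s'\le u\le t.$$

Together with (15), this shows that $y(u)=\mathbb E_s\cos\lambda X_u$ satisfies

$$y'(u)\le-\tfrac12\lambda^2\big(\bar a(u)y(u)+\tfrac12\eta h_{n,I}(u)-45\eta^2\big)$$

on $[s',t]$. Integrating,

$$y(t)\le e^{-R/8}+90\eta^2-\frac{\eta\lambda^2}{4}\int_{s'}^th_{n,I}(u)\,e^{-3\lambda^2(t-u)/4}\,du.$$

We have $I^-\subseteq[t-2\lambda^{-2},t]\subseteq[s',t]$. By (12), the subtracted term is at least $\eta e^{-3/2}/16\ge\eta/72$. Therefore $y(t)\le91\eta^2-\eta/72\le-\eta/100$. $\square$

A law of large numbers turns these small biases into singularity.

PROOF OF THEOREM 1.4. Fix $t\in N$. Consider any large $n$ with $t\in A_n$, and drop the index $n$ from $\eta,R,r,\nu$. The $r\nu$ members of $\mathcal G_n$ containing $t$ have different lengths. Among their frequencies we can thus select $\lambda_1<\dots<\lambda_\nu$ with $\lambda_{i+1}\ge2^r\lambda_i$. Put

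$$s_i=t-R\lambda_i^{-2}\quad(1\le i\le\nu),\qquad s_{\nu+1}=t.$$

These times are increasing. By (13), they are positive when $n$ is large.

The variable $Y_i=\cos\lambda_iX_{s_{i+1}}$ is $\mathcal F_{s_{i+1}}$-measurable, and

$$\mathbb E\big[|Y_i-\cos\lambda_iX_t|\,\big|\,\mathcal F_{s_i}\big]\le\sqrt{2R}\,2^{-r}\le\eta^2.\tag{17}$$

Lemma 4.1 gives $\mathbb E[Y_i\mid\mathcal F_{s_i}]\le-\eta/100+\eta^2$. The differences $Y_i-\mathbb E[Y_i\mid\mathcal F_{s_i}]$ are orthogonal, so their average has $L^2$ norm at most $\nu^{-1/2}\le\eta^{3/2}$. Define

$$G_n=\Big\{x:\frac1\nu\sum_{i=1}^\nu\cos\lambda_ix\le-\frac{\eta}{200}\Big\}.$$

By (17) and Markov's inequality, $\mathbb P(X_t\notin G_n)=O(\eta_n^{1/2})$.

On the other hand, the $\lambda_i$ are distinct positive integers. The average of cosines defining $G_n$ therefore has mean square $1/(2\nu)\le\eta^3$ over each interval of length $2\pi$. So $G_n$ meets each such interval in measure $O(\eta_n)$.

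Both bounds are summable in $n$. Let $n$ range over the infinitely many large indices with $t\in A_n$. By the Borel–Cantelli lemma, $\limsup G_n$ is Lebesgue null and has full $\mu_t$-measure. $\square$

**5. Marginals of small dimension.** It remains to show that (4) is sharp. The exceptional times will form a Cantor set. During each gap of this set, the process moves quickly until it is near a lattice and then moves slowly. The main point is that the total quadratic variation stays small, even though the coefficient is often large.

Fix integers $4\le M\le B$, and put

$$n=\lfloor B^2/M\rfloor,\qquad K=2M^3,\qquad\ell_k=B^{-k},\qquad\rho_k=\ell_k/M.$$

The interval of level 0 is $[0,1]$. An interval of level $k$ has length $\ell_k^2$, and we divide it into $n$ equal parts. The closed final portion of each part, of length $\ell_{k+1}^2$, is an *interval of level $k+1$*. The remainder of the part is a *gap of level $k+1$*. Its length exceeds $\ell_{k+1}^2$.

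Let $E$ be the set of times lying in an interval of every level. It is a compact self-similar subset of $(0,1]$, made of $n$ disjoint copies of itself scaled by $B^{-2}$. Hence

$$\dim E=\frac{\log n}{2\log B}.\tag{18}$$

Write $d_k(x)$ for the distance from $x$ to $\ell_k\mathbb Z$. Set $a(t,x)=K^{-1}$ if, for some $k$, the time $t$ lies in a gap of level $k$ and $d_k(x)\le\rho_k$. Set $a(t,x)=K$ otherwise. Let $X$ solve (3).

The estimates use the even, $\ell_k$-periodic function $\phi_k$ with $\phi_k(0)=\phi_k'(0)=0$ and

$$\phi_k''=\tfrac M2\,1_{\{d_k\le\rho_k\}}-1.$$

This function exists because the right side has mean zero. On $[0,\ell_k/2]$ we have $0\le\phi_k'(x)\le\ell_k/2-x$, with equality on the right when $x\ge\rho_k$. Integrating, and using $M\ge4$, gives

$$0\le\phi_k\le\ell_k^2/8,\qquad\phi_k\le\ell_kd_k/2,\qquad d_k\le\rho_k+8\phi_k/\ell_k.\tag{19}$$

As $\phi_k'$ is Lipschitz, the Itô–Tanaka formula applies to $\phi_k(X)$ with the usual second-order term.

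LEMMA 5.1. *If $[u,v]$ is an interval of level $k$, then*

$$\mathbb E\big[[X]_v-[X]_u\,\big|\,\mathcal F_u\big]\le\rho_k^2.$$

PROOF. Let $w_k$ be the least constant for which the left side is almost surely at most $w_k\rho_k^2$ for all intervals of level $k$. Certainly $w_k\le KM^2$.

Applying Itô's formula to $\phi_{k+1}$ and using (19),

$$\mathbb E\big[[X]_v-[X]_u\,\big|\,\mathcal F_u\big]\le\frac M2\,\mathbb E\Big[\int_u^v1_{\{d_{k+1}(X)\le\rho_{k+1}\}}\,d[X]\,\Big|\,\mathcal F_u\Big]+\frac{\ell_{k+1}^2}{4}.$$

The gaps of level $k+1$ contribute at most $\ell_k^2/K$ to the integral. The $n$ intervals of level $k+1$ contribute at most $nw_{k+1}\rho_{k+1}^2$ in conditional expectation. Dividing by $\rho_k^2$,

$$w_k\le\frac{Mn}{2B^2}\,w_{k+1}+\frac{M^3}{2K}+\frac{M^2}{4B^2}\le\frac12w_{k+1}+\frac12.$$

Since the sequence $w_k$ is bounded, iteration gives $w_k\le1$. $\square$

LEMMA 5.2. *If a gap of level $k$ has endpoints $u<v$, then*

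$$\mathbb E[d_k(X_v)\mid\mathcal F_u]\le9\rho_k.$$

PROOF. Drop the index $k$. For $u\le s\le v$, put

$$y(s)=\mathbb E[\phi(X_s)\mid\mathcal F_u],\qquad z(s)=\mathbb P(d(X_s)>\rho\mid\mathcal F_u).$$

Itô's formula gives $y'\le-Kz/2+M/(4K)$, while (19) gives $y\le\ell\rho/2+\ell^2z/8$. Hence

$$y'\le-\frac{4K}{\ell^2}\Big(y-\frac{\ell\rho}2\Big)+\frac M{4K}.$$

Since $v-u\ge\ell^2$ and $K=2M^3$, it follows that

$$y(v)\le\frac{\ell\rho}2+\frac{M\ell^2}{16K^2}+\frac{\ell^2}8e^{-4K}\le\ell\rho.$$

Now use the last inequality in (19). $\square$

These estimates restrict the base-$B$ digits of $X_t$ at every time in $E$. Let $\Gamma$ be the Borel set of those $x$ for which

$$\sum_{k=1}^r\operatorname{dist}(B^kx,\mathbb Z)\le12r/M\qquad\text{for all sufficiently large }r.\tag{20}$$

LEMMA 5.3. *For every $t\in E$, we have $\mathbb P(X_t\in\Gamma)=1$.*

PROOF. Let $t_k$ be the left endpoint of the interval of level $k$ containing $t$, so that $t_k\uparrow t$. Set

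$$Y_k=d_k(X_{t_k})/\rho_k,\qquad Z_k=|X_{t_{k+1}}-X_{t_k}|/\rho_k.$$

The gap of level $k$ which ends at $t_k$ begins no earlier than $t_{k-1}$. Lemmas 5.1 and 5.2 therefore give

$$0\le Y_k\le M,\qquad\mathbb E[Y_k\mid\mathcal F_{t_{k-1}}]\le9,\qquad\mathbb E[Z_k^2\mid\mathcal F_{t_k}]\le1.$$

By the strong law for martingale differences of bounded variance, almost surely,

$$\limsup_{r\to\infty}\frac1r\sum_{k=1}^rY_k\le9,\qquad\limsup_{r\to\infty}\frac1r\sum_{k=1}^rZ_k\le1.$$

The Borel–Cantelli lemma also gives $Z_k=o(k)$ almost surely.

By the triangle inequality,

$$M\operatorname{dist}(B^kX_t,\mathbb Z)=\frac{d_k(X_t)}{\rho_k}\le Y_k+\sum_{j\ge k}B^{k-j}Z_j.$$

The sum of the right side over $1\le k\le r$ is at most

$$\sum_{k=1}^rY_k+2\sum_{j=1}^rZ_j+2\sum_{j>r}B^{r-j}Z_j\le11r+o(r).$$

This proves (20) for $x=X_t$. $\square$

PROOF OF THEOREM 1.5. Inequality (4) is Lemma 2.3. For the converse, we first bound the dimension of $\Gamma^d$.

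Let $x_1,x_2,\dots$ be the base-$B$ digits of the fractional part of $x$, and put $e_k=\min(x_k,B-1-x_k)$. Then $\operatorname{dist}(B^kx,\mathbb Z)\ge e_{k+1}/B$. The inequality in (20) implies

$$e_2+\dots+e_{r+1}\le12rB/M.$$

The number of digit strings $(x_1,\dots,x_{r+1})$ satisfying this is at most

$$B\,2^r\binom{r+\lfloor12rB/M\rfloor}{r}\le B\,(72B/M)^r.$$

Thus $\Gamma$ is a countable union of sets, each of which is covered by this many intervals of length $B^{-r-1}$ for all large $r$. Taking products of these covers,

$$\dim\Gamma^d\le d\,\frac{\log(72B/M)}{\log B}.\tag{21}$$

Given $\beta<1/2+\alpha/(2d)$, choose $0<\gamma<\alpha/d$ with $(1+\gamma)/2>\beta$. Take $M=\lceil B^{1-\gamma}\rceil$, so that $4\le M\le B$ for large $B$. As $B\to\infty$, the right side of (18) tends to $(1+\gamma)/2$, and the right side of (21) tends to $d\gamma$. For large $B$ we therefore have $\dim E>\beta$ and $\dim\Gamma^d\le\alpha$.

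The process formed from $d$ independent copies of $X$ is an elliptic Itô process. By Lemma 5.3, it lies in $A=\Gamma^d$ with probability 1 at each $t\in E$. $\square$

## APPENDIX: SPARSE FAMILIES OF INTERVALS

We prove the covering statement used in Section 4. It combines a stopping-time construction with the standard selection of disjoint subsets from a family satisfying a Carleson packing condition; see [9]. The one variation is that the subset assigned to an interval lies in its left neighbor.

LEMMA A.1. *Let $A$ be a nonempty finite union of 4-adic intervals, and let $M\ge1$ be an integer. There are a finite family $\mathcal G$ of 4-adic intervals, of lengths at most $16^M|A|$, and continuous functions $h_I\ge0$ satisfying* (12), *such that every point of $A$ lies in $M$ members of $\mathcal G$.*

PROOF. For $1\le l\le M$, let $\mathcal H_l$ consist of the maximal 4-adic intervals $I$ with $|A\cap I|\ge16^{-l}|I|$. They are disjoint, cover $A$, and have length at most $16^l|A|$. Maximality gives

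$$16^{-l}\le|A\cap I|/|I|<4\cdot16^{-l}\qquad\text{for }I\in\mathcal H_l.$$

In particular, no interval belongs to two of these families. Also, each $I\in\mathcal H_l$ meets $A$ without being contained in it, so it contains one of the intervals making up $A$. Hence $\mathcal H_l$ is finite. Set $\mathcal G=\bigcup_l\mathcal H_l$.

Let $I\in\mathcal H_l$. A member of $\mathcal G$ strictly contained in $I$ belongs to $\mathcal H_{l'}$ for some $l'<l$. Those belonging to a given $\mathcal H_{l'}$ have total length at most

$$16^{l'}|A\cap I|\le4\cdot16^{l'-l}|I|.$$

So the members of $\mathcal G$ contained in $I$, including $I$ itself, have total length at most $4|I|/3$. For an arbitrary 4-adic interval $Q$, apply this to the maximal members of $\mathcal G$ contained in $Q$ to obtain

$$\sum_{J\in\mathcal G,\ J\subseteq Q}|J|\le\tfrac43|Q|.\tag{22}$$

List $\mathcal G$ in order of nondecreasing length. We choose successively disjoint sets $E_I\subseteq I^-$, each a finite union of intervals, with $|E_I|=|I|/3$.

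When $I$ is reached, an earlier set $E_J$ can meet $I^-$ only if $J^-\subseteq I^-$. In that case $J\subseteq I^-$ or $J\subseteq I$. By (22), these intervals $J$, together with $I$, have total length at most $8|I|/3$. The sets assigned to them require measure at most $8|I|/9$, so there is room for $E_I$ inside $I^-$.

Finally, choose continuous functions $0\le h_I\le1_{E_I}$ with $\int h_I\ge|I|/4$. They satisfy (12). $\square$
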